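# The sharp $L^p$ growth rate of waves on Damek–Ricci spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the distinguished Laplacian on a Damek–Ricci space or an $ax+b$ group. For $1<p<\infty$ we prove that the $L^p$ norms of the cosine and half-wave propagators, with the critical loss of derivatives, grow exactly like $(1+|t|)^{|1/p-1/2|}$. This halves the best previously known exponent. We also determine the sharp smoothness threshold for $L^p$ spectral multipliers of $L$ at bounded frequencies.

## 1. Introduction

Let $N=\mathfrak v\times\mathfrak z$ be a group of Heisenberg type, with product $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$ and dilations $\delta_R(v,z)=(R^{1/2}v,Rz)$. Put
$$d_1=\dim\mathfrak v\ge1,\qquad d_2=\dim\mathfrak z,\qquad Q=d_1/2+d_2,\qquad n=d_1+d_2+1.$$
We allow $\mathfrak z=0$, which after rescaling gives the $ax+b$ groups of every dimension. If $\mathfrak z\ne0$, then $d_1$ is even.

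The Damek–Ricci space is $S=N\times\mathbb R$, with product $(x,s)(x',s')=(x\,\delta_{e^s}x',s+s')$. Lebesgue spaces on $S$ refer to the right Haar measure $dx\,ds$. Let $X_i$ be the left-invariant fields on $N$ given by an orthonormal basis $(\mathbf e_i)$ of $\mathfrak v$, and let $\mathcal L=-\sum X_i^2$. The distinguished Laplacian is
$$L=-\partial_s^2+e^s\mathcal L-e^{2s}\Delta_z .$$
Throughout, $\sigma=\sigma_p=|1/p-1/2|$.

### Previous results

Let $u$ solve $\partial_t^2u+Lu=0$ with $(u,\partial_tu)|_{t=0}=(f,g)$. Consider the estimate
$$\|u(t)\|_p\lesssim(1+|t|)^{a_0}\|(1+L)^{\alpha_0/2}f\|_p+(1+|t|)^{a_1}\|(1+L)^{\alpha_1/2}g\|_p,\qquad t\in\mathbb R. \tag{1}$$

Müller and Thiele [MT], for $ax+b$ groups, and Müller and Vallarino [MV], in general, proved (1) with
$$a_0=2\sigma,\qquad a_1=1,\qquad \alpha_0>(n-1)\sigma,\qquad\alpha_1>(n-1)\sigma-1.$$
For $1<p<\infty$, Wang and Yan [WY1] ($ax+b$ groups) and Wang, Yan and Zhang [WYZ] (Damek–Ricci spaces) reached the endpoints $\alpha_0=(n-1)\sigma$ and $\alpha_1=(n-1)\sigma-1$, with the same $a_0,a_1$. They also showed that these regularity indices are optimal at fixed time.

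On $ax+b$ groups, $a_1=1$ is optimal [WY1], and $a_0=2\sigma$ is optimal for $p=1$ [AKRZ]. A weak type $(1,1)$ estimate with growth $1+|t|$ is proved in [WY2]. In [WYZ] it is suggested that the exponent $2\sigma=(3-1)\sigma$ reflects the pseudo-dimension $3$ of $S$.

### New results

**Theorem 1.** *Let $1<p<\infty$ and $\alpha\ge(n-1)\sigma$. Then, for all $t\in\mathbb R$,*
$$\big\|\cos(t\sqrt L)(1+L)^{-\alpha/2}\big\|_{p\to p}\asymp\big\|e^{it\sqrt L}(1+L)^{-\alpha/2}\big\|_{p\to p}\asymp(1+|t|)^{|1/p-1/2|}.$$

This determines all four exponents in (1).

**Corollary.** *For $1<p<\infty$, estimate (1) holds if and only if*
$$a_0\ge\sigma,\qquad a_1\ge1,\qquad \alpha_0\ge(n-1)\sigma,\qquad \alpha_1\ge(n-1)\sigma-1.$$

The proof also improves the low-frequency part of the multiplier theorem of Hebisch–Steger [HS] and Vallarino [V]. That theorem requires smoothness above $3/2$, which interpolation with $L^2$ reduces to $3\sigma$. Fix an even smooth $\beta\ge0$, supported in $\{1/2\le|\lambda|\le2\}$, with $\sum_{j\in\mathbb Z}\beta(2^{-j}\lambda)^2=1$ for $\lambda\neq0$.

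**Theorem 2.** *Let $1<p<\infty$, and let $F$ be a bounded even Borel function with compact support. If*
$$\sup_{\varepsilon>0}\|\beta\,F(\varepsilon\,\cdot)\|_{C^\tau}<\infty$$
*for some Hölder exponent $\tau\in(\sigma,1)$, then $F(\sqrt L)$ is bounded on $L^p(S)$. This implication fails for every $\tau\in(0,\sigma)$.*

Thus half a derivative suffices for all $1<p<\infty$. Neither theorem makes a claim at $p=1$.

The idea is to cut $S$ into slabs of unit height. A slab interacts with $O(t)$ others, and each interaction is uniformly bounded. Different interactions occur at lacunarily separated frequencies on $N$, so they add in $\ell^2$ rather than in $\ell^1$. A lacunary series shows that nothing more can be gained.

Section 4 adapts the sharp function method of Pramanik, Rogers and Seeger [PRS]. Section 6 treats operators on $S$ as operator-valued convolutions on $N$, a viewpoint used for Riesz transforms in [Ma, LM]. In the proof of Theorem 1, the estimates of [WY1, WYZ] are used only for $|t|\le10$.

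## 2. Standard facts

**Spherical analysis** (see [ADY, K, MV]). If $r$ is the distance between $(x,s)$ and $(x',s')$, and $(v,z)=x'^{-1}x$, then
$$Y:=4\cosh^2(r/2)=e^{-s-s'}\big[(e^s+e^{s'}+|v|^2/4)^2+|z|^2\big]. \tag{2}$$
In particular $r\ge|s-s'|$. We have $L=e^{-Qs/2}(-\Delta_S-Q^2/4)e^{Qs/2}$, where $\Delta_S$ is the Laplace–Beltrami operator. The spectrum of $L$ is $[0,\infty)$ and is continuous. For even, bounded, rapidly decreasing $F$, the integral kernel of $F(\sqrt L)$ is
$$e^{-Q(s+s')/2}\kappa(r),\qquad \kappa(r)=c\int_0^\infty F(\lambda)\varphi_\lambda(r)|\mathbf c(\lambda)|^{-2}d\lambda. \tag{3}$$
We use three further facts.

**(A)** *Abel transform.* If $\kappa\in C_c^\infty(\mathbb R)$ is even, the operator with kernel $e^{-Q(s+s')/2}\kappa(r)$ is $\widehat g(\sqrt L)$, where
$$g(s-s')=\int_Ne^{-Q(s+s')/2}\kappa(r)\,dx',\qquad \widehat g(\lambda)=\int g(w)e^{-i\lambda w}dw.$$

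**(F)** *Finite propagation.* If $\operatorname{supp}\widehat F\subset[-T,T]$, the kernel (3) vanishes for $r>T$.

**(H)** *Harish-Chandra expansion.* The function $\varphi_\lambda(r)$ is smooth in $(\lambda,Y)\in\mathbb R\times[4,\infty)$. The function $1/\mathbf c$ is smooth on $\mathbb R$ and vanishes at $0$, and $\mathbf c(-\lambda)=\overline{\mathbf c(\lambda)}$. For $Y>4$ and real $\lambda\ne0$,
$$\varphi_\lambda(r)=\sum_\pm\mathbf c(\pm\lambda)\,Y^{\pm i\lambda-Q/2}\,{}_2F_1\big(\tfrac Q2\mp i\lambda,\tfrac{d_1+2}4\mp i\lambda;1\mp2i\lambda;\tfrac4Y\big).$$

**Multipliers of $L$.** We need only the following smooth case of [HS, V].

**(M)** If $|\lambda^iF^{(i)}(\lambda)|\le C_i$ for all $\lambda>0$ and $i\ge0$, then $F(\sqrt L)$ is bounded on $L^p$ for $1<p<\infty$. Its norm is controlled by finitely many $C_i$.

Suppose all sums $\sum\pm F_j$ satisfy these bounds uniformly. Khintchine's inequality and duality then give
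$$\|(F_j(\sqrt L)f)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p,\qquad\Big\|\sum_jF_j(\sqrt L)f_j\Big\|_p\lesssim\|(f_j)\|_{L^p(\ell^2)}. \tag{4}$$

**Littlewood–Paley theory on $N$** (see [FS]). Write $f*H(x)=\int_Nf(x')H(x'^{-1}x)\,dx'$ and $|x|=(|v|^4+|z|^2)^{1/4}$. Fix a real $\psi\in C_c^\infty(0,\infty)$ with $\sum_{q\in\mathbb Z}\psi(2^{-q}\lambda)^3=1$ for $\lambda>0$. Then $\psi(\sqrt{\mathcal L}/\mu)f=f*\pi_\mu$, where $\pi_\mu=\mu^{2Q}\pi_1\circ\delta_{\mu^2}$ and $\pi_1$ is a Schwartz function of integral zero.

The operators $P_q=\psi(2^{-q}\sqrt{\mathcal L})$ satisfy, for $2\le p<\infty$,
$$\Big\|\Big(\sum_qP_qf_{j,q}\Big)_j\Big\|_{L^p(\ell^2)}\lesssim\|(f_{j,q})_{j,q}\|_{L^p(\ell^2)},\qquad\sum_q\|P_qf\|_p^p\lesssim\|f\|_p^p. \tag{5}$$
On $S$ we let $P_q$ act in the variable $x$, and (5) remains true.

Let $X_i^R$ be the right-invariant fields, so that $(X_if)*H=f*X_i^RH$. The difference
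$$\sum_i X_i^2-\sum_i(X_i^R)^2=2\sum_i\langle[v,\mathbf e_i],\nabla_z\rangle\partial_{v_i}$$
annihilates functions of $(|v|,z)$. Hence convolution with any such $H\in C_c^\infty(N)$ commutes with $\mathcal L$, and therefore with every $P_q$.

We also use the Hardy–Littlewood, Fefferman–Stein sharp function, and Hilbert-space-valued Calderón–Zygmund theorems on doubling spaces of infinite measure.

## 3. An exact formula for the dyadic pieces

In Sections 3–5 we assume $t\ge10$. All constants are independent of $t$.

Fix an even smooth $\vartheta\ge0$, supported in $[-\frac1{10},\frac1{10}]$, with integral one. Then $\theta=\widehat\vartheta$ is positive on $[-2,2]$. Put $\vartheta_0=\vartheta$. For $j\ge1$ put $\vartheta_j(w)=-2^j\vartheta''(2^jw)$ in the *cosine case* and $\vartheta_j(w)=2^j\vartheta'(2^jw)$ in the *sine case*. We treat the two cases together.

Let $W_j$ be the Fourier transform of $\frac12\vartheta_j(|w|-t)$. Then $W_0(\lambda)=\theta(\lambda)\cos t\lambda$, and for $j\ge1$,
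$$W_j(\lambda)=(2^{-j}\lambda)^2\theta(2^{-j}\lambda)\cos t\lambda\qquad\text{or}\qquad W_j(\lambda)=2^{-j}\lambda\,\theta(2^{-j}\lambda)\sin t\lambda, \tag{6}$$
respectively. Define
$$U_j=2^{-j(n-1)/2}W_j(\sqrt L),\qquad\text{so that}\qquad\|U_j\|_{2\to2}\lesssim2^{-j(n-1)/2}. \tag{7}$$

Let $\nu=1$ if $\mathfrak z=0$, and $\nu=2$ otherwise. Set
$$c_t=\cosh\tfrac t2,\qquad\gamma(w)=c_t^{-1}\cosh\tfrac w2,\qquad R(s,s')=c_te^{(s+s')/2},$$
$$\Phi_\gamma(v,z)=(\gamma+|v|^2/8)^\nu+|z|^2/4,\qquad\omega_j(y)=2^j(1+2^j|y-1|)^{-3/2}\mathbf 1_{y\le2}.$$
With $\gamma=\gamma(s-s')$ and $R=R(s,s')$, formula (2) becomes
$$(c_t^{-1}\cosh\tfrac r2)^\nu=\Phi_\gamma\big(\delta_R^{-1}(x'^{-1}x)\big). \tag{8}$$

**Lemma 3.** *There are $h_j,b_j,e_j\in C^\infty(\mathbb R)$ with the following properties, where $H_{j,\gamma}=h_j\circ\Phi_\gamma$.*

(a) *The kernel of $U_j$ is $R^{-Q}H_{j,\gamma}(\delta_R^{-1}(x'^{-1}x))$, with $\gamma,R$ as in (8).*

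(b) *$h_j=2^{-j}(b_j'+e_j)$ and $|h_j|+2^{-j}|h_j'|+|b_j|+|e_j|\lesssim\omega_j$.*

(c) *$\int_NH_{j,\gamma}=0$ for $0<\gamma\le1/2$.*

*Proof.* Call $B$ a *$j$-bump* if it is supported in $\{|y-1|\le2^{-j-2}\}$ and $|B^{(i)}|\lesssim_i2^{j(i+1)}$ for all $i\ge 0$. Define
$$G_j(y)=\tfrac12\vartheta_j\big(2\operatorname{arcosh}(c_ty)-t\big)\quad(y>1/c_t),\qquad G_j(y)=0\quad(y\le1/c_t).$$
The inner function vanishes at $y=1$ and has derivative $2(y^2-c_t^{-2})^{-1/2}\ge2/y$. Hence $G_j$ is a $j$-bump supported in $\{|\log y|\le2^{-j}/20\}$. For $j\ge1$ we have $\int\vartheta_j=0$, so a change of variables gives $|\int G_j|\lesssim2^{-j}$. This bound is trivial for $j=0$.

On smooth functions vanishing near $+\infty$, consider the Weyl operators
$$I^ah(y)=\frac1{\Gamma(a)}\int_0^\infty h(y+\rho)\rho^{a-1}d\rho,\qquad I^0=\mathrm{id},\qquad D^a=(-\partial)^{\lceil a\rceil}I^{\lceil a\rceil-a}.$$
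They satisfy $I^aD^a=\mathrm{id}$, and $\int_{\mathbb R^d}h(y+b|x|^2)\,dx=(\pi/b)^{d/2}I^{d/2}h(y)$ for $b>0$.

If $\mathfrak z=0$, put $a=d_1/2$ and $B_j=(8\pi)^{-d_1/2}G_j$. Otherwise put $a=d_2/2$ and
$$B_j(y)=(8\pi)^{-d_1/2}(4\pi)^{-d_2/2}\,2^{-jd_1/2}(D^{d_1/2}G_j)(\sqrt y),$$
extended by zero to $y\le0$. In both cases $B_j$ is a $j$-bump with $|\int B_j|\lesssim2^{-j}$. In the second case this holds because $d_1/2$ is a positive integer; the bound on the integral follows by integrating by parts once.

Define $h_j=2^{-ja}D^aB_j$. For $\gamma>0$,
$$\int_{\mathfrak z}H_{j,\gamma}(v,z)\,dz=2^{-j(n-1)/2}(8\pi)^{-d_1/2}(D^{d_1/2}G_j)(\gamma+|v|^2/8), \tag{9}$$
with no integration if $\mathfrak z=0$. Integrating in $v$ gives $\int_NH_{j,\gamma}=2^{-j(n-1)/2}G_j(\gamma)$, which proves (c). Since $G_j(\gamma(w))=\frac12\vartheta_j(|w|-t)$, it also proves (a), by (8) and (A).

For any $j$-bump $B$ we have
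$$2^{-ja}|D^aB|\lesssim\omega_j. \tag{10}$$
Indeed, $|D^aB|\lesssim2^{j(a+1)}$ by scaling, and $D^aB$ vanishes to the right of $\operatorname{supp}B$. For $y\le1-2^{-j}$ it vanishes if $a$ is an integer. Otherwise it equals $\Gamma(-a)^{-1}\int B(\rho)(\rho-y)^{-a-1}d\rho=O(|y-1|^{-a-1})$. As $a\ge1/2$, (10) follows.

By subtracting from $B_j$ a multiple of a $j$-bump of integral one and taking a primitive, we can write $B_j=2^{-j}(B_{j,1}'+B_{j,2})$ with $j$-bumps $B_{j,1},B_{j,2}$. Put $b_j=2^{-ja}D^aB_{j,1}$ and $e_j=2^{-ja}D^aB_{j,2}$. Applying (10) to $B_j$, $2^{-j}B_j'$, $B_{j,1}$ and $B_{j,2}$ gives (b). ∎

**Lemma 4.** (a) *If $0<\gamma\le1/2$ and $\eta>0$, then $\int_{\{|v|\le\eta\}}\omega_j(\Phi_\gamma(x))\,dx\lesssim\min(\eta,1)$.*

(b) *If $J$ is an interval of length one and $0<\varepsilon\le1$, then*
$$|\{(x,w)\in N\times J:\ |\Phi_{\gamma(w)}(x)-1|\le\varepsilon\}|\lesssim\varepsilon.$$

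*Proof.* All the sets $\{\Phi_\gamma\le2\}$ lie in a fixed compact subset of $N$.

Let $\gamma\le1/2$. Use polar coordinates $x=\delta_\rho x_0$, where $|x_0|=1$ and $dx=\rho^{Q-1}d\rho\,dx_0$. On $\{3/4\le\Phi_\gamma\le2\}$ we have $\rho\asymp1$ and
$$\rho\,\partial_\rho\Phi_\gamma\ge\Phi_\gamma-\gamma^\nu\ge1/4.$$
So on this set we may use $\Phi_\gamma$ as the radial variable, with bounded Jacobian. The condition $|v|\le\eta$ restricts $x_0$ to a set of measure $O(\eta)$. Since $\int\omega_j\lesssim1$ and $\omega_j(y)\lesssim1$ for $y\le3/4$, this proves (a).

In (b) we may assume $\varepsilon\le1/4$. The part where $\gamma(w)\le1/2$ is covered by the same change of variables. Where $\gamma(w)\ge1/2$ we have $|\gamma'(w)|\gtrsim1$, so we may replace the variable $w$ by $\gamma$. Since $\Phi_{\rho\gamma}(\delta_\rho x)=\rho^\nu\Phi_\gamma(x)$,
$$|\{(x,\gamma):\gamma>0,\ \Phi_\gamma(x)\le y\}|=Cy^{(Q+1)/\nu}.$$
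Taking $y=1\pm\varepsilon$ finishes the proof. ∎

## 4. The interaction of two slabs

In this section and the next, $2<p<\infty$. Sequences $(f_j)$ have finitely many nonzero terms, all in $L^2\cap L^p$.

Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(s-k)=1$. Let $\chi_k$ and $\mathbf 1_l$ denote multiplication by $\chi(s-k)$ and $\mathbf 1_{[l,l+1)}(s)$. Put
$$V_j=2^{j(n-1)/p}U_j=2^{-j(n-1)\sigma}W_j(\sqrt L),\qquad V_j^{kl}=\chi_kV_j\mathbf 1_l.$$

**Proposition 5.** *Uniformly in $k,l\in\mathbb Z$,*
$$\Big\|\sum_j|V_j^{kl}f_j|\Big\|_p\lesssim\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.$$

*Proof.* **Rescaling.** Dilate both $x$ and $x'$ by $\delta_{R(k,l)}$, and translate $s$ by $k$ and $s'$ by $l$. This does not affect the inequality. It turns $\chi_kU_j\mathbf 1_l$ into an operator $T_j$ with kernel
$$\chi(s)\mathbf 1_{[0,1)}(s')\,e^{-Q(s+s')/2}\,h_j(\Psi(\xi,\xi')),$$
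where $\xi=(x,s)$, $\xi'=(x',s')$ and
$$\Psi(\xi,\xi')=\Phi_{\gamma(k-l+s-s')}\big(\delta_{e^{-(s+s')/2}}(x'^{-1}x)\big).$$
We consider $\Psi$ only for $|s|\le1$ and $0\le s'<1$.

Give $N\times\mathbb R$ the *product* of a left-invariant Riemannian metric on $N$ and the usual metric on $\mathbb R$. This space is doubling, and balls of radius $\rho\le1$ have measure $\asymp\rho^n$.

Since $|\gamma'|\le\gamma/2$, there is a uniform constant $C_0$ such that $\operatorname{dist}(\xi,\xi')\le C_0$ and $|\nabla_\xi\Psi|\le C_0$ wherever $\Psi\le3$. Thus $\min(\Psi,3)$ is $C_0$-Lipschitz in $\xi$. Lemma 4(b) gives
$$|\{\xi':|\Psi(\xi,\xi')-1|\le\varepsilon\}|\lesssim\varepsilon\qquad(0<\varepsilon\le1). \tag{11}$$
Summing over dyadic values of $|\Psi-1|$, we obtain
$$\int_{|\Psi-1|\ge\varepsilon}\omega_j(\Psi)\,d\xi'\lesssim(1+2^j\varepsilon)^{-1/2}\qquad(\varepsilon\ge0). \tag{12}$$
In particular, $\|T_jf\|_\infty+2^{-j}\|\nabla T_jf\|_\infty\lesssim\|f\|_\infty$.

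**Mean oscillation.** For a ball $B$ of radius $\rho$, define the integer $i=i(B)\ge0$ by $2^{-i-1}<\min(\rho,1)\le2^{-i}$. Write $\operatorname{osc}_Bg=|B|^{-1}\int_B|g-g_B|$, where $g_B$ is the mean of $g$ on $B$. We claim that
$$\operatorname{osc}_B(T_jf)\lesssim2^{-|j-i|/2}\|f\|_\infty. \tag{13}$$
For $j<i$ this follows from the gradient bound. For $j\ge i$, let
$$E=\{\xi':|\Psi(\xi,\xi')-1|<\min(\rho,1)\text{ for some }\xi\in B\text{ with }|s|\le1\}.$$
If $\rho\le(2C_0+1)^{-1}$, the Lipschitz property and (11) give $|E|\lesssim\rho$. For larger $\rho$ we have $|E|\lesssim|B|$, because $E$ lies in the $C_0$-neighbourhood of $B$. In both cases $|E|/|B|\lesssim2^{i(n-1)}$. By Cauchy–Schwarz and (7),
$$\frac1{|B|}\int_B|T_j(f\mathbf 1_E)|\lesssim2^{-(j-i)(n-1)/2}\|f\|_\infty.$$
By (12), $|T_j(f\mathbf 1_{E^c})|\lesssim2^{-(j-i)/2}\|f\|_\infty$ on $B$. Since $n\ge2$, this proves (13).

**Interpolation.** For $m\in\mathbb Z$ and $\mathbf g=(g_j)_{j\ge0}$, define the sublinear operator
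$$\mathcal M_m\mathbf g(\xi)=\sup_{B\ni\xi,\ i(B)+m\ge0}\operatorname{osc}_B\big(T_{i(B)+m}\,g_{i(B)+m}\big).$$
By (13), $\|\mathcal M_m\mathbf g\|_\infty\lesssim2^{-|m|/2}\sup_j\|g_j\|_\infty$. By the Hardy–Littlewood theorem and (7),
$$\|\mathcal M_m\mathbf g\|_2^2\lesssim\sum_j\|T_jg_j\|_2^2\lesssim\sum_j2^{-j(n-1)}\|g_j\|_2^2.$$
Give the index $j$ the mass $2^{-j(n-1)}$. Marcinkiewicz interpolation yields
$$\|\mathcal M_m\mathbf g\|_p\lesssim2^{-|m|\sigma}\Big(\sum_j2^{-j(n-1)}\|g_j\|_p^p\Big)^{1/p}.$$
The function $\sum_j|T_jg_j|$ belongs to $L^p$, and its sharp maximal function is at most $2\sum_m\mathcal M_m\mathbf g$. Apply the Fefferman–Stein theorem and take $g_j=2^{j(n-1)/p}f_j$. ∎

## 5. Summing the interactions

We first show that $H_{j,\gamma}$ is concentrated at frequency $2^j$ on $N$.

**Lemma 6.** *For $0<\gamma\le1/2$ and $\mu>0$,*
$$\|H_{j,\gamma}*\pi_\mu\|_{L^1(N)}\lesssim\min(2^j/\mu,\ \mu/2^j)^{1/6}.$$

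*Proof.* Write $H=H_{j,\gamma}$ and $\Phi=\Phi_\gamma$. Lemmas 3(b) and 4(a) give $\|H\|_1\lesssim1$ and $\|X_iH\|_1\lesssim2^j$. Hence $\|H(\cdot\,y^{-1})-H\|_1\lesssim2^j|y|$ for $y\in N$. Since $\int\pi_\mu=0$, we get $\|H*\pi_\mu\|_1\lesssim2^j/\mu$. This settles the case $\mu\ge2^j$.

Now let $\mu\le2^j$. The field $\mathcal E=v\cdot\nabla_v$ equals $\sum_i v_iX_i$, and
$$\mathcal E\Phi=\tfrac\nu4|v|^2(\gamma+|v|^2/8)^{\nu-1},\qquad0\le\mathcal E^2\Phi\le4\mathcal E\Phi.$$
For $0<\eta\le1$, let $\zeta(v)=\zeta_0(v/\eta)$, where $\zeta_0$ is smooth, vanishes for $|v|\le1$, and equals $1$ for $|v|\ge2$. The function $a=\zeta/\mathcal E\Phi$ satisfies $|a|+|\mathcal Ea|\lesssim\eta^{-4}$. We have
$$H=(1-\zeta)H+2^{-j}\zeta\,e_j(\Phi)+2^{-j}\zeta\,b_j'(\Phi),$$
$$\zeta\,b_j'(\Phi)=\sum_iX_i\big(v_i\,a\,b_j(\Phi)\big)-(d_1a+\mathcal Ea)\,b_j(\Phi).$$
By Lemma 4(a), it follows that $H=K_0+\sum_{i\ge1}X_iK_i$, with
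$$\|K_0\|_1\lesssim\eta+2^{-j}\eta^{-4},\qquad\|K_i\|_1\lesssim2^{-j}\eta^{-4}\quad(i\ge1).$$
Moving $X_i$ onto $\pi_\mu$ gives $\|H*\pi_\mu\|_1\lesssim\eta+(1+\mu)2^{-j}\eta^{-4}$. The choice $\eta^5=2^{-j}\max(1,\mu)$ yields
$$\|H*\pi_\mu\|_1\lesssim(2^{-j}\max(1,\mu))^{1/5}.$$
This settles $1\le\mu\le2^j$.

For $\mu\le1$ we also have $\|H*\pi_\mu\|_1\lesssim\mu$, because $H$ has integral zero and is supported in a fixed compact set. It remains to note that $\min(2^{-j/5},\mu)\le(2^{-j}\mu)^{1/6}$. ∎

**Proposition 7.** $\ \|(V_jf_j)_j\|_{L^p(\ell^2)}\lesssim t^\sigma\big(\sum_j\|f_j\|_p^p\big)^{1/p}$.

*Proof.* By bounded overlap, it suffices to estimate the $\ell^p$ norm in $k$ of $\|(\sum_lV_j^{kl}f_j)_j\|_{L^p(\ell^2)}$.

We have $\gamma(w)>2$ for $|w|\ge t+2$, and $\gamma(w)\le1/2$ for $|w|\le t-2$. Thus $V_j^{kl}=0$ if $|k-l|>t+4$. The pairs with $t-4<|k-l|\le t+4$ number $O(1)$ for each $k$ and for each $l$. Proposition 5, applied to $(\mathbf 1_lf_j)_j$, bounds their total contribution by $C(\sum_j\|f_j\|_p^p)^{1/p}$.

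From now on we consider only pairs with $|k-l|\le t-4$. For these, $\gamma\le1/2$ on the support of the kernel. Set
$$q_{kl}=\lfloor-\tfrac12\log_2R(k,l)\rfloor=\Big\lfloor-\tfrac12\log_2c_t-\frac{k+l}{4\log2}\Big\rfloor.$$
When either of $k,l$ is fixed, this is an at most three-to-one function of the other. For $m\in\mathbb Z$ write $P_j^{klm}=P_{j+q_{kl}+m}$. By Section 2 and Lemma 3(a), this operator commutes with $V_j^{kl}$.

By dilation,
$$\|(R^{-Q}H\circ\delta_R^{-1})*\pi_\mu\|_1=\|H*\pi_{\mu\sqrt R}\|_1,$$
and $2^{q_{kl}}\sqrt{R(s,s')}\asymp1$ on the support of the kernel. Lemma 6 therefore gives
$$\|P_j^{klm}\chi_kU_j\mathbf 1_l\|_{\infty\to\infty}\lesssim2^{-|m|/6}.$$
Interpolating with (7), we get $\|P_j^{klm}V_j^{kl}\|_{p\to p}\lesssim2^{-|m|\sigma/3}$.

Suppose $\sum_j\|g_j\|_p^p=1$. The sequence $(P_j^{klm}V_j^{kl}g_j)_j$ then has norm $O(2^{-|m|\sigma/3})$ in $L^p(\ell^p)$. It has norm $O(1)$ in $L^p(\ell^1)$, by commutation and Proposition 5. Apply Hölder's inequality with $\frac12=(1-b)+\frac bp$, where $b=\frac{p}{2(p-1)}\in(\frac12,1)$. For general $(g_j)$ this gives
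$$\|(P_j^{klm}V_j^{kl}g_j)_j\|_{L^p(\ell^2)}\lesssim2^{-|m|\sigma/6}\Big(\sum_j\|g_j\|_p^p\Big)^{1/p}. \tag{14}$$

Since $\sum_qP_q^3$ is the identity,
$$\sum_lV_j^{kl}f_j=\sum_m\sum_lP_j^{klm}A_j^{klm},\qquad A_j^{klm}=P_j^{klm}V_j^{kl}\big(P_j^{klm}\mathbf 1_lf_j\big).$$
Fix $k$ and $m$. The first inequality in (5), the three-to-one property and Minkowski's inequality give the first line below. The second follows from Hölder's inequality over at most $2t$ values of $l$, together with (14):
$$\begin{aligned}
\Big\|\Big(\sum_lP_j^{klm}A_j^{klm}\Big)_j\Big\|_{L^p(\ell^2)}&\lesssim\Big(\sum_l\|(A_j^{klm})_j\|_{L^p(\ell^2)}^2\Big)^{1/2}\\
&\lesssim t^\sigma\,2^{-|m|\sigma/6}\Big(\sum_{l,j}\|P_j^{klm}\mathbf 1_lf_j\|_p^p\Big)^{1/p}.
\end{aligned}$$
The second inequality in (5) gives $\sum_k\|P_j^{klm}\mathbf 1_lf_j\|_p^p\lesssim\|\mathbf 1_lf_j\|_p^p$. Taking the $\ell^p$ norm in $k$ and summing over $m$ completes the proof. ∎

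## 6. Bounded frequencies

This section is needed for Theorem 2 and for $\sin(t\sqrt L)$, whose multiplier $\sin(t|\lambda|)$ is not smooth at $0$. It is not needed for the cosine estimate.

Let $0<\varepsilon_k\le\Lambda$, where $k$ runs over a countable set. Constants may depend on $\Lambda$.

**Lemma 8.** *Let $F_k$ be even Borel functions supported in $[-4\varepsilon_k,4\varepsilon_k]$, with $|F_k|\le1$. For $1<p<\infty$ and $2\le q\le\infty$,*
$$\big\|(\varepsilon_k^{-\sigma_q}F_k(\sqrt L)f_k)_k\big\|_{L^p(N;\ell^2(L^q(\mathbb R)))}\lesssim\|(f_k)\|_{L^p(N;\ell^2(L^2(\mathbb R)))}.$$

*Proof.* Drop the index $k$ for now. By (2) and (3), $F(\sqrt L)$ is convolution on $N$ with a kernel $K(x)$ whose values are integral operators on $L^2(\mathbb R)$. We claim that
$$\|\nabla_x^{i_1}\partial_s^{i_2}K(x)\|_{L^2(\mathbb R)\to L^2(\mathbb R)}\lesssim\varepsilon\qquad(|x|\asymp1,\ \ i_1,i_2\in\{0,1\}). \tag{15}$$

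By (H), considering $Y\le8$ and $Y\ge8$ separately,
$$\kappa=\int_{\mathbb R}A(\lambda)Y^{i\lambda-Q/2}d\lambda+\kappa_1(Y),\qquad A(\lambda)=\frac{cF(\lambda)}{\mathbf c(-\lambda)},$$
where $|A|\lesssim\varepsilon$ and $|(Y\partial_Y)^j\kappa_1|\lesssim\varepsilon Y^{-Q/2-1}$ for $j\le2$.

Put $\Pi(y,y')=(y+y'+|v|^2/4)^2+|z|^2$ for $y,y'\ge0$, so that $Y=e^{-s-s'}\Pi(e^s,e^{s'})$. For $|x|\asymp1$ we have $\Pi\asymp(1+y+y')^2$ and $|\nabla_x^{i_1}\partial_s^{i_2}Y|\lesssim Y$. The contribution of $\kappa_1$ to (15) therefore has kernel
$$O\big(\varepsilon\, e^{s+s'}(1+e^s+e^{s'})^{-Q-2}\big),$$
whose Hilbert–Schmidt norm is $O(\varepsilon)$.

The main term contributes the kernel
$$\int A(\lambda)\,a_\lambda(e^s,e^{s'})\,e^{-i\lambda(s+s')}d\lambda,\qquad a_\lambda=\nabla_x^{i_1}(y\partial_y-i\lambda)^{i_2}\,\Pi^{i\lambda-Q/2}.$$
On the support of $A$ we have $|\partial_y\partial_{y'}a_\lambda|\lesssim(1+y+y')^{-Q-2}$, and
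$$a_\lambda(e^s,e^{s'})=\int_0^\infty\!\!\int_0^\infty\partial_y\partial_{y'}a_\lambda(y,y')\,\mathbf 1_{e^s<y}\,\mathbf 1_{e^{s'}<y'}\,dy\,dy'.$$
For fixed $y,y'$, the resulting operator is a composition of two cutoffs, a reflection, and a Fourier multiplier of size $O(\varepsilon(1+y+y')^{-Q-2})$. Integrating in $y,y'$ proves (15).

By (2), $K(\delta_Rx)$ is $R^{-Q}$ times the conjugate of $K(x)$ by translation by $\log R$. Hence (15) shows that $K$ and $\varepsilon^{-1}\partial_sK$ satisfy the standard Calderón–Zygmund size and smoothness conditions on $N$, uniformly. The corresponding operators are uniformly bounded on $L^2(S)$, since $\|\partial_sf\|_2\le\|\sqrt Lf\|_2$.

The same statements hold for the direct sums over $k$. Thus $\bigoplus_kF_k(\sqrt L)$ and $\bigoplus_k\varepsilon_k^{-1}\partial_sF_k(\sqrt L)$ are bounded on $L^p(N;\ell^2(L^2(\mathbb R)))$. The lemma now follows from the one-dimensional Sobolev inequality
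$$\varepsilon^{-\sigma_q}\|g\|_q\lesssim\|g\|_2+\varepsilon^{-1}\|g'\|_2.\qquad∎$$

Fix an even $\phi\in C_c^\infty(-4,4)$ with $0\le\phi\le1$ and $\phi=1$ on $[-2,2]$.

**Lemma 9.** *Let $2<p<\infty$ and $T\ge1$. Let $E_k$ be even Schwartz functions with $|E_k|\le1$ and $\operatorname{supp}\widehat E_k\subset[-T,T]$. Put $A_k=(\phi E_k)(\sqrt L/\varepsilon_k)$. Then $\|A_k\|_{p\to p}\lesssim T^\sigma$, and for every $\tau'>\sigma$,*
$$\|(A_kf_k)\|_{L^p(\ell^2)}\lesssim T^{\tau'}\|(f_k)\|_{L^p(\ell^2)}.$$

*Proof.* Let $I_{k,l}=[lT/\varepsilon_k,(l+1)T/\varepsilon_k)$. Using cutoffs in the variable $s$, write
$$A_k=\sum_{m\in\mathbb Z}A_k^m,\qquad A_k^m=\sum_l\mathbf 1_{I_{k,l}}A_k\mathbf 1_{I_{k,l+m}}.$$
For $|m|\ge5$, split $\phi=\phi_1+\phi_2$ into even functions with $\operatorname{supp}\widehat\phi_1\subset[-|m|/2,|m|/2]$ and $\|\phi_2\|_\infty\lesssim_M|m|^{-M}$. By (F), $\phi_1$ contributes nothing to $A_k^m$. Hence, for all $m$ and $M$,
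$$\|A_k^m\|_{2\to2}\lesssim_M(1+|m|)^{-M}. \tag{16}$$

Fix $p<q<\infty$. Apply Lemma 8 with one term and both exponents equal to $q$, and then Hölder's inequality on $I_{k,l+m}$. This gives
$$\|A_k^m\|_{q\to q}\lesssim\varepsilon_k^{\sigma_q}(T/\varepsilon_k)^{\sigma_q}=T^{\sigma_q}.$$
Interpolating with (16) and summing in $m$ proves the first assertion.

For the second, fix $s$, and let $J_k=I_{k,l+m}$ with $l$ determined by $s\in I_{k,l}$. Then
$$|A_k^mf_k(x,s)|\le\|A_k(\mathbf 1_{J_k}f_k)(x,\cdot)\|_\infty.$$
Lemma 8, with outer exponent $q$ and inner exponent $\infty$, gives
$$\|(A_k^mf_k(\cdot,s))_k\|_{L^q(N;\ell^2)}\lesssim\Big\|\Big(\sum_k\varepsilon_k\int_{J_k}|f_k(\cdot,s')|^2ds'\Big)^{1/2}\Big\|_{L^q(N)}.$$
The $k$-th summand on the right is at most $2T(1+|m|)\,\mathcal A_k(|f_k|^2)(s)$. Here $\mathcal A_k$ averages over the interval centred at $s$ of radius $T(1+|m|)/\varepsilon_k$. Duality and the Hardy–Littlewood theorem on $\mathbb R$ give $\|\sum_k\mathcal A_kg_k\|_{q/2}\lesssim\|\sum_kg_k\|_{q/2}$ for $g_k\ge0$.

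Integrating in $s$, we conclude that $\bigoplus_kA_k^m$ has norm $O(T^{1/2}(1+|m|)^{1/2})$ on $L^q(S;\ell^2)$. Interpolation with (16) and summation in $m$ give the bound $T^{\sigma_p/(2\sigma_q)}$ on $L^p(S;\ell^2)$. Now take $q$ large. ∎

An even Hölder function $F$ supported in $[-2,2]$ has the usual dyadic Fourier decomposition
$$F=\sum_{i\ge0}\phi F_i,\qquad\operatorname{supp}\widehat F_i\subset[-2^i,2^i],\qquad\|F_i\|_\infty\lesssim\min\big(\|F\|_\infty,2^{-i\tau}\|F\|_{C^\tau}\big). \tag{17}$$
Here the $F_i$ are even Schwartz functions and $0<\tau\le1$. For $\tau=1$ the norm is the Lipschitz norm.

*Proof of boundedness in Theorem 2.* The case $p=2$ is trivial, and by duality we may assume $p>2$. Put $\varepsilon_k=2^{-k}$ and $F^{[k]}=\beta\,F(\varepsilon_k\,\cdot)$. Since $F$ has compact support, $F^{[k]}=0$ unless $\varepsilon_k\le\Lambda$, for some $\Lambda$. Choose $\widetilde\beta\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $\operatorname{supp}\beta$. Then
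$$F(\lambda)=\sum_k\beta(2^k\lambda)F^{[k]}(2^k\lambda)\widetilde\beta(2^k\lambda)\qquad(\lambda>0).$$
By (4), it suffices to bound $\bigoplus_kF^{[k]}(\sqrt L/\varepsilon_k)$ on $L^p(\ell^2)$. Choose $\sigma<\tau'<\tau$. By (17) and Lemma 9, its norm is at most $C\sum_i2^{-i\tau}2^{i\tau'}<\infty$. ∎

## 7. The upper bounds in Theorem 1

The case $p=2$ is trivial. By duality, parity in $t$ and (M), we may assume $p>2$, $t\ge0$ and $\alpha=(n-1)\sigma$.

For $t\le10$, the endpoint form of (1) from [WY1, WYZ] bounds both $\cos(t\sqrt L)(1+L)^{-\alpha/2}$ and $L^{-1/2}\sin(t\sqrt L)(1+L)^{-(\alpha-1)/2}$. The operator $L^{1/2}(1+L)^{-1/2}$ is bounded by (M), so both upper bounds follow.

Let $t\ge10$. Put $\beta_j=\beta(2^{-j}\cdot)$ for $j\ge1$, and choose an even smooth $\beta_0$ supported in $[-2,2]$ with $\sum_{j\ge0}\beta_j^2=1$. By (6) in the cosine case,
$$\cos(t\sqrt L)(1+L)^{-\alpha/2}=\sum_{j\ge0}\beta_j(\sqrt L)\,V_j\,\beta_j^\flat(\sqrt L),$$
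where
$$\beta_0^\flat(\lambda)=\frac{\beta_0(\lambda)}{(1+\lambda^2)^{\alpha/2}\theta(\lambda)},\qquad \beta_j^\flat(\lambda)=\frac{2^{j\alpha}\beta_j(\lambda)}{(1+\lambda^2)^{\alpha/2}(2^{-j}\lambda)^2\theta(2^{-j}\lambda)}\quad(j\ge1).$$
Both $(\beta_j)$ and $(\beta_j^\flat)$ satisfy the hypothesis of (4). For $f\in L^2\cap L^p$ put $f_j=\beta_j^\flat(\sqrt L)f$. By (4) and Proposition 7, every partial sum satisfies
$$\Big\|\sum_j\beta_j(\sqrt L)V_jf_j\Big\|_p\lesssim t^\sigma\|(f_j)\|_{L^p(\ell^p)}\le t^\sigma\|(f_j)\|_{L^p(\ell^2)}\lesssim t^\sigma\|f\|_p.$$
The partial sums converge in $L^2$, so the cosine estimate follows.

The sine case of (6) gives in the same way the bound $Ct^\sigma$ for the multiplier $(1-\beta_0(\lambda)^2)\sin(t|\lambda|)(1+\lambda^2)^{-\alpha/2}$. The remaining multiplier
$$F(\lambda)=\beta_0(\lambda)^2\sin(t|\lambda|)(1+\lambda^2)^{-\alpha/2}$$
is bounded by $1$ and has Lipschitz norm $O(t)$. By (17) and the first assertion of Lemma 9,
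$$\|F(\sqrt L)\|_{p\to p}\lesssim\sum_{i\ge0}2^{i\sigma}\min(1,2^{-i}t)\lesssim t^\sigma.$$
This proves the upper bound for $e^{it\sqrt L}$. ∎

## 8. Lower bounds

**Proposition 10.** *Let $1<p<\infty$, $p\ne2$. For all sufficiently large $t$, the operator $U_0=\theta(\sqrt L)\cos(t\sqrt L)$ satisfies $\|U_0\|_{p\to p}\gtrsim t^\sigma$.*

*Proof.* By duality we may assume $p<2$. The function $x\mapsto e^{i\mu v_1}$ is a character of $N$. By Lemma 3(a), the kernel of $U_0$ at heights $s,s'$ multiplies this character by $M_{t,\gamma}(\mu\sqrt R)$, where
$$M_{t,\gamma}(\mu)=\int_NH_{0,\gamma}(x)e^{-i\mu v_1}dx.$$
As $t\to\infty$, $G_0$ converges in $C_c^\infty$ to $G_\infty(y)=\frac12\vartheta(2\log y)$. By (9), as $t\to\infty$ and $\gamma\to0$, the function $M_{t,\gamma}$ converges uniformly to
$$M(\mu)=(8\pi)^{-d_1/2}\int_{\mathfrak v}(D^{d_1/2}G_\infty)(|v|^2/8)\,e^{-i\mu v_1}dv.$$
The radial function being transformed is nonzero, because $I^{d_1/2}D^{d_1/2}G_\infty=G_\infty$. So $M(\mu_0)\ne0$ for some $\mu_0>0$. Choose $0<\varepsilon<1$ such that, for all large $t$,
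$$|M_{t,\gamma}(\mu_0e^w)-M(\mu_0)|\le\tfrac12|M(\mu_0)|\qquad(|w|\le\varepsilon,\ 0<\gamma\le\varepsilon). \tag{18}$$

Let $J=\lfloor t/(8\log2)\rfloor$. For $1\le k\le J$ put $s_k=4k\log2$ and $\mu_k=\mu_0c_t^{-1/2}2^{-k}$. Define
$$f(x,s)=\mathbf 1_{[0,\varepsilon]}(s)\sum_{k=1}^Je^{i\mu_kv_1},$$
and define $U_0f$ by the kernel of $U_0$. For fixed $s$, both $f$ and $U_0f$ depend only on $v_1$ and have period $2\pi/\mu_J$. By Hölder and Parseval, the mean of $|f(\cdot,s)|^p$ over a period is at most $J^{p/2}$.

Let $s\in[s_k,s_k+\varepsilon]$ and $s'\in[0,\varepsilon]$. Then $\gamma(s-s')\lesssim e^{-t/4}$ and
$$\mu_k\sqrt{R(s,s')}=\mu_0e^{(s-s_k+s')/4}.$$
By (18), the coefficient of $e^{i\mu_kv_1}$ in $U_0f(\cdot,s)$ has modulus at least $c_0=\varepsilon|M(\mu_0)|/2$. The mean of $|U_0f(\cdot,s)|^p$ is therefore at least $c_0^p$. This holds for $s$ in $J$ disjoint intervals of length $\varepsilon$, all contained in $[0,t]$.

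It remains to truncate $f$. Let $\Omega_\rho=\delta_\rho([-1,1]^{n-1})$, and keep $t$ fixed. For $s\in[0,t]$ and $s'\in[0,1]$, the convolution kernels on $N$ are supported in one compact set. Hence $U_0(f\mathbf 1_{\Omega_{2\rho}})=U_0f$ on $\Omega_\rho\times[0,t]$ when $\rho$ is large. Take $p$-th powers of the norms, divide by $|\Omega_\rho|$, and let $\rho\to\infty$. This gives
$$J\varepsilon\,c_0^p\le2^Q\,\|U_0\|_{p\to p}^p\;\varepsilon J^{p/2}.$$
Thus $\|U_0\|_{p\to p}\gtrsim J^{1/p-1/2}\asymp t^\sigma$. ∎

*The lower bounds in Theorem 1.* By (M), $\theta(\sqrt L)(1+L)^{\alpha/2}$ is bounded on $L^p$. So Proposition 10 gives the cosine lower bound for large $|t|$ and $p\ne2$. In the remaining cases it suffices to note that the $L^p$ norm of a self-adjoint operator is at least its $L^2$ norm, which here equals $1$.

By complex conjugation, the two operators $e^{\pm it\sqrt L}(1+L)^{-\alpha/2}$ have the same norm. Their average is the cosine operator, so the half-wave lower bound follows. ∎

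*Proof of the Corollary.* Sufficiency follows from Theorem 1 and the estimate for $g$ in [WY1, WYZ]. The necessity of the conditions on $\alpha_0,\alpha_1$ is part of the theorems of those papers. Theorem 1 then forces $a_0\ge\sigma$. Finally, the self-adjoint operator $L^{-1/2}\sin(t\sqrt L)(1+L)^{-\alpha_1/2}$ has $L^2$ norm at least $|t|$, which forces $a_1\ge1$. ∎

*Sharpness in Theorem 2.* Suppose the implication holds for some $0<\tau<\sigma$. The closed graph theorem then gives $\|F(\sqrt L)\|_{p\to p}\le C_\Lambda\|F\|_{C^\tau}$ for even $F$ supported in $[-4\Lambda,4\Lambda]$. Split
$$W_0=\phi(\cdot/\Lambda)W_0+(1-\phi(\cdot/\Lambda))W_0.$$
For $t\ge10$, the first part gives an operator of norm at most $C_\Lambda't^\tau$. Since $\theta$ is a Schwartz function, Theorem 1 and (M) bound the second by $\epsilon(\Lambda)t^\sigma$, where $\epsilon(\Lambda)\to0$ as $\Lambda\to\infty$. Fixing $\Lambda$ large and letting $t\to\infty$ contradicts Proposition 10. ∎
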